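# Exact equivalents for Gaussian Gram matrices with an arbitrary variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an $N\times n$ matrix with independent centered complex Gaussian entries of arbitrary variances. The resolvent and the mutual information of $YY^*$ are usually studied through deterministic equivalents, which are approximations for large sizes. We prove two identities that hold at every finite size. First, the mutual information equals, up to an explicit constant, the expected weight of an optimal matching with independent Gumbel weights. Second, when each column is replaced by a Poisson number of independent copies, the canonical system of equations becomes exact once its rows carry independent exponential weights. As an application, we study short-range profiles on $d$-dimensional lattices, with Poisson columns at critical load. For $d\ge5$, the local density of states at the origin keeps its Marchenko–Pastur order, however short the range. For $d\le4$ its mean diverges, and for $d\le3$ the mean square error decays no faster than a power of $1/\log\mathrm{SNR}$.

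## 1. Introduction

*The model.* Let $S=(S_{jk})$ be any $N\times n$ matrix with nonnegative entries. Let $Y$ have independent entries $Y_{jk}\sim\mathcal{CN}(0,S_{jk})$, and put $Q(z)=(YY^*-zI)^{-1}$. Hachem, Loubaton and Najim [11] approximate the normalized trace of $Q(z)$, for large $N$ and $n$, by means of the solution $T(z)$ of a canonical system of equations. They deduce an approximation of the mutual information. We show that both results have exact counterparts.

The first counterpart is combinatorial. For every $\omega>0$,
$$\mathbb E\log\det(\omega I+YY^*)=\mathbb E\max_\mu w(\mu)-\gamma(N+n).\tag{1.1}$$
Here $\mu$ runs over the matchings between rows and columns, $w(\mu)$ is a sum of independent Gumbel weights, and $\gamma$ is Euler's constant.

The second counterpart concerns the matrix in which each column is replaced by a Poisson number of independent copies. For this matrix,
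$$\mathbb E\,Q_{jj}(z)=\mathbb E\,[\,b_jT_j(z;b)\,],\qquad z\in\mathbb C-\mathbb R^+,\tag{1.2}$$
where $T(z;b)$ solves the canonical system with independent exponential row weights $b_1,\dots,b_N$. The deterministic equivalent is obtained by replacing each $b_j$ with its mean.

*Motivations.* The left-hand side of (1.1) gives the ergodic mutual information of a Rayleigh multi-antenna channel with path gains $S$ and noise variance $\omega$. Poisson columns describe terminals placed at random. In a network, each antenna interacts significantly with a bounded number of others, and the signal-to-noise ratio $1/\omega$ may be large. No parameter then makes the deterministic equivalent accurate.

Identities (1.1) and (1.2) need no such parameter. They replace the random matrix by a convex optimization problem with independent data. We use (1.2) to decide in which dimensions a homogeneous network follows the Marchenko–Pastur scaling as $\omega\to0$. The critical dimension turns out to be four.

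*About the literature.* The canonical system goes back to Girko [10]. The approximations of [11] were refined to local laws in [2] and to nonasymptotic bounds in [3]. Exact formulas for the mutual information are known for constant profiles [26] and separable profiles [25]. For general profiles one has the exact mean of the determinant, which is a permanent. It yields bounds [4, 9] and was recently used to prove circular laws [12]. To our knowledge, (1.1) and (1.2) are new.

Several ideas come from elsewhere.

- Proposition 2.2 is due to Marcus, Spielman and Srivastava [17]. Its Poisson version appears in [7].
- Densities of zeros of Gaussian systems are mixed Monge–Ampère measures, and the moment map preserves volume. See Malajovich and Rojas [16], and Shiffman and Zelditch [24] for averaged potentials. Our change of variables is of this type, and is a Nicolai map in the sense of [23].
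- Poisson impurities in the lowest Landau level were solved by a related supersymmetric argument in [5].
- Gumbel perturbations are a standard tool for partition functions [13]. Motrunich, Damle and Huse [18] used optimal matchings as a strong-disorder approximation to bipartite hopping models.
- Section 6 uses Nash's heat kernel argument [21] and the concentration strategy of Naddaf and Spencer [19].

Delocalization is known for band matrices of growing width [27] and for a supersymmetric model at low temperature [8]. Absolutely continuous spectrum for the weakly disordered Anderson model in $d\ge3$ is the subject of the recent preprint [22]. Theorem 2.5 below involves no small parameter, but it concerns only the bottom of the spectrum of the Poisson model. We do not treat real entries, or the general deterministic mean allowed in [11].

*Outline of the paper.* Section 2 states the two identities and the lattice theorem. Section 3 collects examples and remarks, and Section 4 treats the mutual information. The identities are proved in Section 5 and the lattice theorem in Section 6. Two short proofs are placed in the Appendices.

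## 2. The exact equivalents: main results

### 2.1. Notation, assumptions and preliminary results

Put $D_k=\operatorname{diag}(S_{jk},1\le j\le N)$. We consider two models.

- In the *prescribed model*, $Y$ has one column of law $\mathcal{CN}(0,D_k)$ for each $k\le n$.
- In the *Poisson model* with intensities $\lambda_1,\dots,\lambda_n\ge0$, it has $\nu_k$ such columns, where the $\nu_k$ are independent Poisson variables with means $\lambda_k$.

The columns are independent given their numbers.

Fix $\omega>0$. Let $\psi\in\mathbb C^N$ have conditional law $\mathcal{CN}(0,Q(-\omega))$ given $Y$. This is the error made by the optimal estimator of a vector $x\sim\mathcal{CN}(0,\omega^{-1}I)$ from the observation of $Y^*x$ in standard noise. Thus $\omega Q_{jj}(-\omega)$ is a normalized mean square error.

For $t\in\mathbb R^N$, set $u_j=e^{t_j}$, $U=\operatorname{diag}(u_j)$, and
$$B_k=\sum_jS_{jk}u_j,\qquad p_{0k}=\frac1{1+B_k},\qquad p_{jk}=\frac{S_{jk}u_j}{1+B_k},\qquad H_k=(p_{jk}\delta_{jl}-p_{jk}p_{lk})_{1\le j,l\le N}.$$
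Then $(p_{ak})_{0\le a\le N}$ is a probability vector and $H_k\ge0$. Define
$$\Phi(t)=\omega\sum_ju_j+\sum_k\lambda_k\log(1+B_k).$$
Its derivatives are
$$\partial_j\Phi=\omega u_j+\sum_k\lambda_kp_{jk},\qquad \nabla^2\Phi=\omega U+\sum_k\lambda_kH_k.\tag{2.1}$$

For $b\in(0,\infty)^N$, the *weighted canonical system* is
$$T_j=\Big(-z+\sum_k\frac{\lambda_kS_{jk}}{1+\sum_iS_{ik}b_iT_i}\Big)^{-1},\qquad1\le j\le N.\tag{2.2}$$
When all $b_j$ and $\lambda_k$ equal one, this is the system of [11] for a centered matrix. Let $\mathcal S(\mathbb R^+)$ denote the Stieltjes transforms of probability measures on $\mathbb R^+$.

**Proposition 2.1.** *The map $\nabla\Phi$ is a diffeomorphism from $\mathbb R^N$ onto $(0,\infty)^N$. System (2.2) has a unique solution $T(\cdot\,;b)$ in $\mathcal S(\mathbb R^+)^N$. The point $t=(\nabla\Phi)^{-1}(b)$ is given by $e^{t_j}=b_jT_j(-\omega;b)$.*

The proof is in Appendix A.

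**Proposition 2.2** ([17]). *Let $w_1,\dots,w_m$ be independent random vectors with $\mathbb Ew_kw_k^*=C_k$, and let $A$ be deterministic. Then*
$$\mathbb E\det\Big(A+\sum_kw_kw_k^*\Big)=\prod_k(1+\partial_{\alpha_k})\det\Big(A+\sum_k\alpha_kC_k\Big)\Big|_{\alpha=0}.$$

This follows by iterating the identity $\det(A+ww^*)=\det A+w^*\operatorname{adj}(A)w$.

### 2.2. The two identities

Let $G_{jk},G_{j0},G_{0k}$, for $1\le j\le N$ and $1\le k\le n$, be independent standard Gumbel variables, with distribution function $\exp(-e^{-y})$ and mean $\gamma$. With the convention $\log0=-\infty$, put
$$x_{jk}=\log S_{jk}+G_{jk},\qquad x_{j0}=\log\omega+G_{j0},\qquad x_{0k}=G_{0k}.$$
A *matching* is a set $\mu$ of pairs $(j,k)$ in which no row and no column occurs twice. Its weight is
$$w(\mu)=\sum_{(j,k)\in\mu}x_{jk}+\sum_{j\text{ unmatched}}x_{j0}+\sum_{k\text{ unmatched}}x_{0k}.$$
Let $M$ be the maximal weight. It is almost surely attained by a unique matching. Let $M^{(j)}$ be the maximal weight after row $j$ is deleted.

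**Theorem 2.3.** *In the prescribed model, for all $N,n,S$ and $\omega>0$,*
$$(\log|\psi_j|^2)_{1\le j\le N}\ \overset{\text{law}}=\ (M^{(j)}-M)_{1\le j\le N}.$$
*Moreover,*
$$\omega\,\mathbb EQ_{jj}(-\omega)=\mathbb P(\text{row }j\text{ is unmatched in the optimal matching}).\tag{2.3}$$

**Theorem 2.4.** *Let $b_1,\dots,b_N$ be independent exponential variables of mean one. In the Poisson model, for all $N,n,S,\lambda$ and $\omega>0$,*
$$(|\psi_j|^2)_{1\le j\le N}\ \overset{\text{law}}=\ (b_jT_j(-\omega;b))_{1\le j\le N}.$$
*Moreover, (1.2) holds for every $z\in\mathbb C-\mathbb R^+$.*

### 2.3. Short-range profiles and the critical dimension

Index the rows and the column types by the torus $(\mathbb Z/L\mathbb Z)^d$, where $L\ge3$, so that $N=n=L^d$. Take $\lambda_k=1$ and $S_{jk}=s(j-k)$, where $s\ge0$ and $\sum_xs(x)=1$. Let $|x|$ be the graph distance to the origin, and fix $\kappa\ge1$.

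**Assumption A-1.** $s(x)\le\kappa s(y)$ whenever $x$ and $y$ are neighbors.

**Assumption A-2.** $s(x)\le\kappa e^{-|x|/\kappa}$ for all $x$.

Both hold for $s(x)\propto e^{-|x|/\ell}$, for any range $\ell>0$, with $\kappa$ independent of $L$. Setting $b\equiv1$ in (2.2) gives the Marchenko–Pastur equation, whose solution satisfies $\sqrt\omega\,T_j(-\omega)\to1$ as $\omega\to0$. The variable $\sqrt\omega\,Q_{jj}(-\omega)$ is, up to a constant, the local density of singular values at the origin, smoothed on the scale $\sqrt\omega$.

**Theorem 2.5.** *Consider this Poisson model, and let $0<\omega\le1/4$. Then $\mathbb E\sqrt\omega\,Q_{jj}(-\omega)\ge1/2$. The following bounds hold with positive constants depending only on $d$, $\kappa$ and $q$.*

1. *If $d\ge5$, A-1 holds and $N\ge\omega^{-2}$, then for every $q>-1$,*
$$\mathbb E\big(\sqrt\omega\,Q_{jj}(-\omega)\big)^q\le C_q.$$
2. *If $d=4$ and A-2 holds, then*
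$$\mathbb E\sqrt\omega\,Q_{jj}(-\omega)\ge c\exp\big(c\log^{1/6}(1/\omega)\big).$$
3. *If $d\le3$ and A-2 holds, then*
$$\mathbb E\,\omega\,Q_{jj}(-\omega)\ge c\,\big(\log(1/\omega)\big)^{-2(d+2)/(4-d)}.$$

All three bounds survive the limit $L\to\infty$ at fixed $\omega$. Part 1 includes negative moments, so it bounds the typical local density from below as well as its mean. We do not claim that the exponents in parts 2 and 3 are optimal.

### 2.4. Outline of the proofs

Both identities come from one formula for the density of $(\log|\psi_j|^2)_j$. For prescribed columns, the matrix-tree theorem expands this density over spanning trees. These trees are also the optimality certificates of the matching problem. For Poisson columns, the density is $e^{-\sum_j\partial_j\Phi}\det\nabla^2\Phi$, which contains the Jacobian of $\nabla\Phi$. Theorem 2.5 then becomes a statement about an elliptic equation with independent sources.

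## 3. Examples and remarks

### 3.1. The prescribed model at complex energies

In the Poisson model, $e^{\sum\lambda_k}\,\mathbb EQ_{jj}(z)$ is an entire power series in $\lambda$. Its coefficient of $\lambda_1\cdots\lambda_n$ is the corresponding mean in the prescribed model. That mean is therefore
$$\partial_{\lambda_1}\cdots\partial_{\lambda_n}\Big(e^{\sum\lambda_k}\,\mathbb E[b_jT_j(z;b)]\Big)\Big|_{\lambda=0}.$$
So the weighted canonical system determines every finite-size correction to the mean spectral measure.

### 3.2. A Wegner estimate without assumptions on the profile

**Corollary 3.1.** *In the Poisson model, for $0<x<y$, the expected number of singular values of $Y$ in $[x,y]$ is at most $\frac4\pi(N+\sum_k\lambda_k)\log(y/x)$.*

*Proof.* We apply an argument from [1] to (2.2). For $\operatorname{Im}\zeta>0$, put
$$m_j=\zeta T_j(\zeta^2;b),\qquad \tilde m_k=-\Big(\zeta+\sum_jS_{jk}b_jm_j\Big)^{-1}.$$
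The vector $\mathbf m=(m,\tilde m)$ has positive imaginary parts and solves $-1/\mathbf m=\zeta+\mathcal A\mathbf m$. Here $\mathcal A$ has nonnegative entries and is self-adjoint in the $\ell^2$ space with weights $(b,\lambda)$.

Let $F=\operatorname{diag}|\mathbf m|\,\mathcal A\operatorname{diag}|\mathbf m|$ and $f=\operatorname{Im}\mathbf m/|\mathbf m|>0$. Taking imaginary parts gives $Ff\le f$, so $\|F\|\le1$. Since $|\zeta\mathbf m|\le\mathbf1+F\mathbf1$, we get $\|\mathbf m\|\le2\|\mathbf1\|/|\zeta|$. Hence
$$\sum_jb_j|m_j|\le\frac2{|\zeta|}\Big(\sum_jb_j+\sum_k\lambda_k\Big).$$
By (1.2), $\mathbb E\sum_jb_jm_j$ is the Stieltjes transform of the symmetrized mean counting measure of the singular values. The inversion formula concludes. □

### 3.3. Consequences for random matchings

Let $N=n$ and assume $\operatorname{per}S>0$. Letting $\omega\downarrow0$ in (1.1), which is proved in Theorem 4.1, gives
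$$\mathbb E\log|\det Y|^2=\mathbb E\max_{\sigma\in\mathfrak S_N}\sum_j\big(\log S_{j\sigma(j)}+G_{j\sigma(j)}\big)-2\gamma N.$$
If $S_{jk}\equiv1$, then $|\det Y|^2$ is a product of independent Gamma variables with shapes $1,\dots,N$. Therefore
$$\mathbb E\max_\sigma\sum_jG_{j\sigma(j)}=N\Big(\gamma+\frac12+\frac13+\dots+\frac1N\Big).$$
This is a Gumbel analogue of Parisi's formula for exponential costs [15, 20].

By (2.3), the probability that a row is unmatched extends analytically to $\omega\notin(-\infty,0]$, with bounds independent of the graph. For this disorder, this is a zero-temperature analogue of the Heilmann–Lieb theorem [14].

### 3.4. Non-Gaussian columns

Let the columns form a Poisson process with a finite intensity measure $\Lambda$ on $\mathbb C^N$. Assume that $\Lambda$ has a second moment and is invariant under independent phase rotations of the coordinates. This covers sparse columns, and Rician columns with independent uniform phases. Put $\operatorname{Ein}(x)=\int_0^x(1-e^{-y})\,dy/y$, and define
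$$\Phi(t)=\omega\sum_je^{t_j}+\int\operatorname{Ein}(|y^*\phi|^2)\,\Lambda(dy),\qquad|\phi_j|^2=e^{t_j}.$$
Then $(\log|\psi_j|^2)_j$ still has the law of $(\nabla\Phi)^{-1}(b)$.

Indeed, the computation of Section 5 gives the following density for $\psi$ at the point $\phi$:
$$\pi^{-N}\exp\Big(-\omega\|\phi\|^2-\int(1-e^{-|y^*\phi|^2})\,d\Lambda\Big)\det\Big(\omega I+\int yy^*e^{-|y^*\phi|^2}d\Lambda\Big).$$
Since $x\operatorname{Ein}'(x)=1-e^{-x}$ and $(x\operatorname{Ein}'(x))'=e^{-x}$, this is again (5.3) in the variables $t$. The integral term of $\Phi$ is nonnegative and convex. It is bounded as $t_j\to-\infty$, hence nondecreasing in $t_j$. So $\nabla\Phi$ is again a diffeomorphism onto $(0,\infty)^N$.

### 3.5. Eigenvectors in dimension five and above

Let $(\theta_\alpha,v_\alpha)$ be the eigenvalues and unit eigenvectors of $YY^*$. We have
$$\sum_{\theta_\alpha\le\omega}|v_\alpha(j)|^2\le2\omega Q_{jj}(-\omega).$$
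Part 1 of Theorem 2.5, with $q=1$ and $q=2$, therefore gives
$$\mathbb E\,\#\{\theta_\alpha\le\omega\}\le CN\sqrt\omega,\qquad\mathbb E\sum_{\theta_\alpha\le\omega}\|v_\alpha\|_4^4\le CN\omega.$$
The first bound controls the contribution of the eigenvalues above $A\omega$ to $\omega\,\mathbb EQ_{jj}(-\omega)$ by $C\sqrt{\omega/A}$. As $\omega\,\mathbb EQ_{jj}(-\omega)\ge\sqrt\omega/2$, taking $A$ large shows that the order $N\sqrt\omega$ is attained, for $L$ large. The eigenvectors below $\omega$ are thus spread, on average, over at least $c\,\omega^{-1/2}$ sites.

## 4. Application to digital communication: exact formulas for the mutual information

Let $\mathcal I(\omega)=\mathbb E\log\det(I+\omega^{-1}YY^*)$. With $T_j=T_j(-\omega;b)$ and $B_k=\sum_jS_{jk}b_jT_j$, define
$$\overline{\mathcal I}(\omega;b)=\sum_jb_j\log\frac1{\omega T_j}+\sum_k\lambda_k\Big(\log(1+B_k)-\frac{B_k}{1+B_k}\Big).$$
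When all weights equal one, $\overline{\mathcal I}/N$ is the approximation (4.3) of [11] for a centered channel.

**Theorem 4.1.** *Let $\omega>0$.*

1. *In the prescribed model, $\mathcal I(\omega)=\mathbb EM-\gamma(N+n)-N\log\omega$. Moreover, $\operatorname{var}M\le C(N+n)$ for an absolute constant $C$.*
2. *In the Poisson model, $\mathcal I(\omega)=\mathbb E\,\overline{\mathcal I}(\omega;b)$.*

The proof is in Appendix B. When $n$ and $N$ are comparable, a single matching problem thus gives an unbiased estimate of $\mathcal I/N$ with error $O(N^{-1/2})$, uniformly in the profile and in $\omega$. After rounding the weights, such a problem is solved in time almost linear in its size [6]. No determinant is computed.

## 5. Proof of Theorems 2.3 and 2.4

### 5.1. The density of the error vector

**Lemma 5.1.** *Suppose that $Y$ has exactly $\nu_k$ columns of type $k$. Then $(\log|\psi_j|^2)_j$ has the density*
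$$\rho(t)=e^{-\omega\sum_ju_j}\prod_k(p_{0k}+\partial_{\alpha_k})^{\nu_k}\det\Big(\omega U+\sum_k\alpha_kH_k\Big)\Big|_{\alpha=0}.\tag{5.1}$$

*Proof.* The density of $\psi$ at a point $\phi$ is
$$\pi^{-N}e^{-\omega\|\phi\|^2}\,\mathbb E\Big[\det(\omega I+YY^*)\prod_ye^{-|y^*\phi|^2}\Big],$$
where the product runs over the columns. Put $u_j=|\phi_j|^2$. By the Sherman–Morrison formula,
$$e^{-|y^*\phi|^2}\,\mathcal{CN}(0,D_k)(dy)=p_{0k}\,\mathcal{CN}(0,C_k)(dy),\qquad C_k=D_k-p_{0k}D_k\phi\phi^*D_k.$$
With $\Delta=\operatorname{diag}(\phi_j)$, we have $\Delta^*C_k\Delta=H_k/p_{0k}$ and $\Delta^*\Delta=U$.

Apply Proposition 2.2 to the reweighted columns, and conjugate by $\Delta$. Each column of type $k$ contributes the operator $p_{0k}(1+p_{0k}^{-1}\partial_{\alpha_k})$. The density of $\psi$ is therefore $\pi^{-N}\rho(t)/\prod_ju_j$. Finally, $\pi^{-1}d^2\phi_j=u_j\,dt_j\,d\arg\phi_j/(2\pi)$. □

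### 5.2. Proof of Theorem 2.3

Here $\nu_k=1$ for all $k$.

*Step 1: expansion over trees.* Let $e_1,\dots,e_N$ be the canonical basis, and put $e_0=0$. Then
$$H_k=\sum_{0\le a<a'\le N}p_{ak}p_{a'k}(e_a-e_{a'})(e_a-e_{a'})^T.$$
Thus $\omega U+\sum_k\alpha_kH_k$ is the Laplacian of a multigraph on $\{0,\dots,N\}$, with the row and column of the vertex $0$ removed. The multigraph has two kinds of edges:

- an unlabelled edge $\{0,j\}$ of weight $\omega u_j$, for each row $j$;
- an edge $\{a,a'\}$ with label $k$ and weight $\alpha_kp_{ak}p_{a'k}$, for each column $k$ and each pair $a\ne a'$.

By the matrix-tree theorem and (5.1), $\rho=\sum_{\mathcal T}\rho_{\mathcal T}$. The sum runs over the spanning trees in which each label occurs at most once, and
$$\rho_{\mathcal T}(t)=e^{-\omega\sum_ju_j}\prod_{\{0,j\}\in\mathcal T\text{ unlabelled}}\omega u_j\prod_{\{a,a'\}\in\mathcal T\text{ with label }k}p_{ak}p_{a'k}\prod_{k\text{ unused}}p_{0k}.\tag{5.2}$$

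*Step 2: trees as certificates.* Put $t_0=0$. Given the weights $x$, call a pair $(\mathcal T,t)$ *admissible* if the following hold.

- If the label $k$ is carried by the edge $\{a,a'\}$, the maximizers of $c\mapsto x_{ck}+t_c$ on $\{0,\dots,N\}$ are exactly $a$ and $a'$.
- If the label $k$ is unused, the only maximizer is $0$.
- $x_{j0}+t_j=0$ if the unlabelled edge $\{0,j\}$ belongs to $\mathcal T$, and $x_{j0}+t_j<0$ otherwise.

Suppose that $(\mathcal T,t)$ is admissible, and let $\Omega=\sum_k\max_c(x_{ck}+t_c)$. For a matching $\mu$, let $a(k)$ be the row matched to $k$, or $0$ if there is none. Then
$$w(\mu)+\sum_jt_j=\sum_k(x_{a(k)k}+t_{a(k)})+\sum_{j\text{ unmatched}}(x_{j0}+t_j)\le\Omega.$$
In the same way, $M^{(j)}+\sum_{i\ne j}t_i\le\Omega$.

Both bounds are attained. Root $\mathcal T$ at a vertex $a$, and give every other vertex the edge leading to its parent. Match a row to $k$ if it receives the edge with label $k$. Leave all other rows and columns unmatched, and delete row $a$ if $a\neq0$. Every column then uses one of its maximizers. Every unmatched row has received an unlabelled edge, so it satisfies $x_{j0}+t_j=0$.

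Taking $a=0$ and $a=j$ gives
$$M=\Omega-\sum_it_i,\qquad M^{(j)}=\Omega-\sum_{i\ne j}t_i.$$
Hence $t_j=M^{(j)}-M$. The vector $t$ determines $\mathcal T$ through the three conditions above, so there is at most one admissible pair.

*Step 3: the law of the certificate.* Fix $\mathcal T$. Its $N$ edges impose the equations $t_a-t_{a'}=x_{a'k}-x_{ak}$ or $t_j=-x_{j0}$. These determine $t$ through a linear system of determinant $\pm1$. The density of $t$ on the event that $(\mathcal T,t)$ is admissible is therefore a product over the columns and rows, which we now compute.

With $S_{0k}=u_0=1$, we have $\mathbb P(x_{ak}+t_a\le y)=\exp(-S_{ak}u_ae^{-y})$ for fixed $t$. The factors are as follows.

- A column whose maximum is attained at $a$ and $a'$ contributes
$$\int_{\mathbb R}S_{ak}u_a\,S_{a'k}u_{a'}\,e^{-2y}\exp\big(-(1+B_k)e^{-y}\big)\,dy=p_{ak}p_{a'k}.$$
- An unused column contributes the probability $p_{0k}$ that $0$ is its maximizer.
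- A row contributes $\omega u_je^{-\omega u_j}$ if its unlabelled edge is in $\mathcal T$, and $e^{-\omega u_j}$ otherwise.

The product is (5.2). By Step 2, the events indexed by the different trees are disjoint. By Lemma 5.1, their probabilities add up to $\int\rho=1$. So an admissible pair exists almost surely, and $(M^{(j)}-M)_j$ has density $\rho$.

*Step 4: proof of (2.3).* Let $M'$ be the maximal weight among the matchings that cover row $j$. Then $M=\max(M^{(j)}+x_{j0},M')$, so
$$\omega e^{M^{(j)}-M}=\min(\mathcal E,\beta),\qquad\mathcal E=e^{-G_{j0}},\quad\beta=\omega e^{M^{(j)}-M'}.$$
The variable $\mathcal E$ is standard exponential and independent of $\beta$. Hence $\mathbb E\min(\mathcal E,\beta)=\mathbb P(\mathcal E<\beta)$, which is the probability that $j$ is unmatched. Since $\mathbb E|\psi_j|^2=\mathbb EQ_{jj}(-\omega)$, this proves (2.3). □

### 5.3. Proof of Theorem 2.4

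As operators on polynomials,
$$\mathbb E(p_{0k}+\partial_{\alpha_k})^{\nu_k}=e^{-\lambda_k(1-p_{0k})}\,e^{\lambda_k\partial_{\alpha_k}},$$
and the last factor translates $\alpha_k$ by $\lambda_k$. Average (5.1) over the $\nu_k$ and use (2.1). The density of $t=(\log|\psi_j|^2)_j$ becomes
$$\exp\Big(-\sum_j\partial_j\Phi(t)\Big)\det\nabla^2\Phi(t).\tag{5.3}$$
By Proposition 2.1 and a change of variables, $\nabla\Phi(t)$ has density $e^{-\sum_jb_j}$ on $(0,\infty)^N$. This is the first assertion.

Taking expectations gives (1.2) for $z<0$. Both sides of (1.2) belong to $\mathcal S(\mathbb R^+)$, so they agree on $\mathbb C-\mathbb R^+$. □

## 6. Proof of Theorem 2.5

### 6.1. The elliptic equation

Put $\eta=\sqrt\omega$ and $v_j=\eta\,b_jT_j(-\omega;b)$. By Theorem 2.4, $v_j$ has the law of $\eta Q_{jj}(-\omega)$ multiplied by an independent standard exponential variable. System (2.2) reads
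$$e^{r_k}=\eta+\sum_jS_{jk}v_j,\qquad v_j=\frac{b_j}{\eta+Z_j},\qquad Z_j=\sum_kS_{jk}e^{-r_k}\le\frac1\eta,\tag{6.1}$$
where the first equation defines $r$. In these variables,
$$p_{jk}=S_{jk}v_je^{-r_k},\qquad p_{0k}=\eta e^{-r_k}.$$
As before, $0$ denotes the additional index and not a site of the torus.

Let $K=\mathbb Ev_j=\eta\,\mathbb EQ_{jj}(-\omega)$. We have $\sum_kp_{jk}=b_j-\eta v_j$ and $\sum_jp_{jk}=1-\eta e^{-r_k}$. By translation invariance, these two sums have the same mean. Hence
$$\mathbb Ee^{-r_k}=\mathbb EZ_j=K,\qquad\mathbb Ee^{r_k}=K+\eta.\tag{6.2}$$
By the Cauchy–Schwarz inequality, $K(K+\eta)\ge1$. In particular $K\ge1/2$.

Below, $\xi$ ranges over the frequencies $\frac{2\pi}L\mathbb Z^d\cap(-\pi,\pi]^d$, and $\|\cdot\|$ is the Euclidean norm. For $0<\theta\le1$,
$$c\,\theta^d\le N^{-1}\#\{\xi:|\xi|\le\theta\}\le C\theta^d+N^{-1}.\tag{6.3}$$

### 6.2. Dimensions five and above

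Put $R_{jk}=p_{jk}/b_j=S_{jk}e^{-r_k}/(\eta+Z_j)$. Differentiate the identity $\sum_jb_jR_{jk}+\eta e^{-r_k}=1$ along a variation $\dot b$. Since $\dot R_{jk}=-R_{jk}(\dot r_k-(R\dot r)_j)$, we get
$$\mathcal L\dot r=R^T\dot b,\qquad\mathcal L=I-R^T\operatorname{diag}(b)R.\tag{6.4}$$
The matrix $I-\mathcal L$ is symmetric and has nonnegative entries. Its row sums are at most $\max_jZ_j/(\eta+Z_j)\le1/(1+\omega)$. Thus $e^{-\tau\mathcal L}$ is a contraction of $\ell^1$ for $\tau\ge0$, and $\mathcal L\ge\omega/2$.

The next estimate holds for every value of the weights. This is why no small parameter is needed.

**Lemma 6.1.** *Under A-1, for every $b$ and every real function $f$ on the torus,*
$$\sum_k\sum_{l\sim k}(f_k-f_l)^2\le4d(1+\kappa^2)\,\langle f,\mathcal Lf\rangle.$$

*Proof.* Put $\bar f_j=(Rf)_j$ for a site $j$, and $\bar f_0=0$. Since $\sum_kR_{jk}\le1$,
$$\langle f,\mathcal Lf\rangle=\sum_kp_{0k}f_k^2+\sum_jb_j\Big(\sum_kR_{jk}f_k^2-\bar f_j^{\,2}\Big)\ge\sum_k\sum_ap_{ak}(f_k-\bar f_a)^2,$$
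where $a$ runs over the sites and the index $0$.

If $k\sim l$, then A-1 and (6.1) give $e^{r_l}\le\kappa e^{r_k}$. Hence $p_{ak}\le\kappa^2p_{al}$ for every $a$. As $\sum_ap_{ak}=1$,
$$(f_k-f_l)^2\le2\sum_ap_{ak}(f_k-\bar f_a)^2+2\kappa^2\sum_ap_{al}(f_l-\bar f_a)^2.$$
Sum over the ordered pairs of neighbors. □

**Lemma 6.2.** *If A-1 holds, $d\ge5$ and $N\ge\omega^{-2}$, then $\|\mathcal L^{-1}\delta_k\|\le C$ for every $b$ and every site $k$.*

*Proof.* Let $f_\tau=e^{-\tau\mathcal L}\delta_k$ and $\chi(\tau)=\|f_\tau\|^2$. The Fourier coefficients of $f_\tau$ are bounded by $\|f_\tau\|_1\le1$. Lemma 6.1, Parseval's identity and (6.3) therefore give, for $0<\theta\le1$,
$$\chi'=-2\langle f_\tau,\mathcal Lf_\tau\rangle\le-c_0\theta^2\big(\chi-C\theta^d-N^{-1}\big).$$
Choose $c_0\theta^2=d/(\tau+\tau_0)$ with $\tau_0=d/c_0$. Multiply by $(\tau+\tau_0)^d$ and integrate. This yields
$$\chi(\tau)\le C(1+\tau)^{-d/2}+N^{-1}.$$
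Also $\chi(\tau)\le e^{-\omega\tau/2}\chi(\tau/2)$, because $\mathcal L\ge\omega/2$. Since $d>4$,
$$\|\mathcal L^{-1}\delta_k\|^2=4\int_0^\infty\tau\chi(\tau)\,d\tau\le C+\frac C{N\omega^2}.\qquad\square$$

Write $b_j=|g_j|^2$, where $g\sim\mathcal{CN}(0,I_N)$. By the Cauchy–Schwarz inequality,
$$\|R^T\dot b\|^2\le\sum_k\Big(\sum_jb_jR_{jk}\Big)\Big(\sum_jR_{jk}\frac{\dot b_j^2}{b_j}\Big)\le\sum_j\frac{\dot b_j^2}{b_j}\le4\|\dot g\|^2.$$
With (6.4) and Lemma 6.2, this bounds the gradient of $r_k$ as a function of $g$ by a constant. The bound holds off the coordinate hyperplanes, which have real codimension two. So $r_k$ is $C$-Lipschitz. Gaussian concentration gives, with $\bar r=\mathbb Er_k$,
$$\mathbb Ee^{q(r_k-\bar r)}\le e^{Cq^2},\qquad q\in\mathbb R.$$

By (6.2) and Jensen's inequality, $e^{-\bar r}\le K\le Ce^{-\bar r}$ and $e^{\bar r}\le K+\eta\le Ce^{\bar r}$. Thus $K(K+\eta)\le C$ and $|\bar r|\le C$. All exponential moments of $r_k$ are therefore bounded.

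Finally, (6.1) and Jensen's inequality give
$$\frac{b_j}{1+Z_j}\le v_j\le b_j\sum_kS_{jk}e^{r_k}.$$
By Hölder's inequality, $\mathbb Ev_j^q\le C_q$ for every $q>-1$. Since
$$\mathbb Ev_j^q=\Gamma(1+q)\,\mathbb E\big(\eta Q_{jj}(-\omega)\big)^q,$$
part 1 follows.

### 6.3. Dimensions at most four

Put
$$\varepsilon=\eta K=\omega\,\mathbb EQ_{jj}(-\omega),\qquad h=\log(K+3),\qquad\ell_j=\log v_j.$$
As $K\le1/\eta$, we have $1\le h\le C\log(1/\omega)$. We bound the second moment of $b_j\ell_j$ from above in terms of $h$, and from below by its response to slowly varying changes of $b$.

*Step 1: upper bounds.* We have $\log b_j-\log(1+Z_j)\le\ell_j\le\log(1+v_j)$. Both $Z_j$ and $v_j$ have mean $K$. Markov's inequality gives $\mathbb E\ell_j^4\le Ch^4$, and hence
$$\mathbb E(b_j\ell_j)^2\le Ch^2.\tag{6.5}$$
Since $p_{jk}\le1$, (6.2) gives $\mathbb Ep_{jk}\le\mathbb E\sqrt{p_{jk}}\le K\sqrt{S_{jk}}$. Use this bound and A-2 when $|j-k|>Ch$, and use $\sum_jp_{jk}\le1$ otherwise. We get
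$$\sum_j\mathbb Ep_{jk}\,|j-k|^2\le Ch^2.\tag{6.6}$$

*Step 2: the Hessian on a Fourier mode.* Let $f_j=N^{-1/2}(\cos\xi\cdot j+\sin\xi\cdot j)$. As $\xi$ varies, these functions form an orthonormal basis. Let $J=\nabla^2\Phi$, evaluated at $(\nabla\Phi)^{-1}(b)$.

The number $\langle f,H_kf\rangle$ is the variance of $f$ under $(p_{ak})_a$, where $f$ is given the value zero at the index $0$. A variance is at most the mean square distance to any constant. Taking the constant $f_k$ gives
$$\langle f,Jf\rangle\le\eta\sum_jv_jf_j^2+\sum_k\Big(p_{0k}f_k^2+\sum_jp_{jk}(f_j-f_k)^2\Big).$$
By (6.2), (6.6) and (6.5), there is a constant $C_1\ge1$ such that
$$\mathbb E\langle f,Jf\rangle\le C_1(\varepsilon+h^2|\xi|^2),\qquad\mathbb E|b_j\ell_j|\le C_1h.\tag{6.7}$$

*Step 3: integration by parts.* Let $F_\xi=\sum_jf_jb_j\ell_j$, and write $bf$ for the vector $(b_jf_j)_j$. Proposition 2.1 gives $\partial\ell/\partial b=J^{-1}$. For exponential variables, $\mathbb E[(b_j-1)F]=\mathbb E[b_j\partial_jF]$. This applies to $F_\xi$: indeed $\omega b_j/2\le\eta v_j\le b_j$, so $J\ge\frac\omega2\operatorname{diag}(b)$, all terms are integrable and the boundary terms vanish. Therefore
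$$\mathbb E\big[F_\xi\,\langle f,b-\mathbf1\rangle\big]=\mathbb E\langle bf,J^{-1}bf\rangle+\mathbb E[b_j\ell_j].$$
For every $a>0$,
$$\langle bf,J^{-1}bf\rangle\ge2a\langle bf,f\rangle-a^2\langle f,Jf\rangle.$$
Take expectations, use $\mathbb E\langle bf,f\rangle=1$, and choose $a=1/\mathbb E\langle f,Jf\rangle$. As $\mathbb E\langle f,b-\mathbf1\rangle^2=1$, the Cauchy–Schwarz inequality and (6.7) give
$$(\mathbb EF_\xi^2)^{1/2}\ge\frac1{C_1(\varepsilon+h^2|\xi|^2)}-C_1h.\tag{6.8}$$

*Step 4: summation over the modes.* Let $c_1=1/(4C_1^2)$, and suppose first that $\varepsilon\le c_1/h$. When $h^2|\xi|^2\le c_1/h$, the right-hand side of (6.8) is at least half of its first term. By Parseval's identity, $N^{-1}\sum_\xi\mathbb EF_\xi^2=\mathbb E(b_j\ell_j)^2$. Combining this with (6.5) and the lower bound in (6.3), we obtain
$$h^2\ge c\,h^{-d}\int_0^{\sqrt{c_1/h}}\frac{y^{d-1}\,dy}{(\varepsilon+y^2)^2}.\tag{6.9}$$

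If $d\le3$, the integral is at least $c\,\varepsilon^{d/2-2}$. Hence $\varepsilon\ge c\,h^{-2(d+2)/(4-d)}$. This also holds when $\varepsilon>c_1/h$. Since $h\le C\log(1/\omega)$, part 3 follows.

If $d=4$, the integral is at least $c\log(c_1/(h\varepsilon))$. Hence $\varepsilon\ge c_1h^{-1}e^{-Ch^6}$, which again also holds when $\varepsilon>c_1/h$. As $\varepsilon\le\eta e^h$, we get $\log(1/\omega)\le Ch^6$. Since $K\ge e^h/7$, part 2 follows. □

## Appendix A: Proof of Proposition 2.1

By (2.1), $\nabla^2\Phi$ is positive definite and $\nabla\Phi$ has positive coordinates. For $b\in(0,\infty)^N$,
$$\Phi(t)-\langle b,t\rangle\ge\sum_j(\omega e^{t_j}-b_jt_j),$$
so the left-hand side is coercive. This proves the first assertion.

With $e^{t_j}=b_jT_j$, the equation $\nabla\Phi(t)=b$ is (2.2) at $z=-\omega$. That system thus has a unique positive solution, which depends continuously on $(b,\lambda)$. Uniqueness in $\mathcal S(\mathbb R^+)^N$ follows by analytic continuation.

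For existence, Theorem 2.4 of [11] provides a solution in $\mathcal S(\mathbb R^+)^N$ for any profile when all weights equal one. Suppose that the weights are rational, with common denominator $m$. Apply that theorem to the profile $S/m$, with row $j$ repeated $mb_j$ times and column $k$ repeated $m\lambda_k$ times. By uniqueness, repeated rows have the same solution. This solves (2.2).

General weights are limits of rational ones. Along such a sequence, $T_j(-\omega)$ converges for every $\omega>0$. The bounds
$$1-\omega^{-1}\sum_k\lambda_kS_{jk}\le\omega T_j(-\omega)\le1$$
show that no mass escapes to infinity. So the limit belongs to $\mathcal S(\mathbb R^+)$, and it solves (2.2) by analytic continuation. □

## Appendix B: Proof of Theorem 4.1

In both models,
$$\mathcal I(\omega)=\int_\omega^\infty\Big(\frac Ny-\mathbb E\operatorname{Tr}Q(-y)\Big)dy.\tag{B.1}$$

*Prescribed model.* As a function of $\log\omega$, $M$ is piecewise affine, with slope equal to the number of unmatched rows. By (2.3),
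$$\frac d{d\omega}\mathbb EM=\mathbb E\operatorname{Tr}Q(-\omega).$$
As $\omega\to\infty$, $M-N\log\omega$ decreases to the value $\sum_jG_{j0}+\sum_kG_{0k}$ given by the empty matching. This limit has mean $\gamma(N+n)$. Comparison with (B.1) proves the formula.

As a function of the Gumbel variables, $M$ is Lipschitz, and its squared gradient is at most $N+n$ almost everywhere. The Gumbel law is log-concave, so it satisfies a Poincaré inequality. Tensorization gives the variance bound.

*Poisson model.* At $t=(\nabla\Phi)^{-1}(b)$, summing (2.1) over $j$ gives
$$\omega\sum_ju_j=\sum_jb_j-\sum_k\frac{\lambda_kB_k}{1+B_k}.$$
It follows that
$$\overline{\mathcal I}(\omega;b)=\min_t\big(\Phi(t)-\langle b,t\rangle\big)+\sum_jb_j\big(\log(b_j/\omega)-1\big).$$
Hence $\partial_\omega\overline{\mathcal I}=-\sum_jb_j(\omega^{-1}-T_j(-\omega;b))\le0$. Also $\overline{\mathcal I}\to0$ as $\omega\to\infty$, because $\omega T_j\to1$. Integrate in $\omega$, then apply Tonelli's theorem, (1.2) and (B.1). □
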